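# Rapid Mixing of Scrip Systems on Arbitrary Networks of Trust

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scrip systems are analyzed in which any number of currencies circulate, each accepted by its own group of agents. Single-currency systems and credit networks are special cases. It is shown that when $n$ agents use thresholds of at most $k$, the system mixes in $O(k^4n\log(nk))$ rounds, whatever the pattern of trust. The distribution of wealth settles after a number of rounds per agent that does not depend on $n$. The dependence on $n$ is optimal, and the exponent of $k$ cannot be reduced below $5/2$. The proof establishes a dimension-free entropy inequality for the integer bases of every polymatroid, and more generally for every distribution with an M-concave logarithm. This extends the optimal mixing theorem for matroids from 0/1 vectors to integer vectors. The bounds are used to obtain nearly efficient approximate equilibria from every initial allocation.

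## 1. Introduction

Babysitting cooperatives have used scrip to keep track of favors [Sweeney and Sweeney 1977], and computer systems use it to allocate resources and discourage free riding. In these examples there is one currency, and everyone accepts it. Many newer systems have no common currency. In a *credit network* [Dandekar et al. 2011], each agent issues scrip that only his neighbors accept, and payments to strangers pass through intermediaries. Payment channel networks such as Lightning [Poon and Dryja 2016] work in the same way.

Much of the theory of these systems concerns the steady state of a Markov chain. Kash, Friedman, and Halpern [2015] (henceforth KFH) describe the steady state of a single-currency system and use it to construct approximate equilibria. Dandekar et al. define the liquidity of a credit network by its steady state. But the chain has exponentially many states. If it approaches its steady state slowly, these predictions say little about a real system, and simulations cannot be trusted to test them.

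KFH conjectured that in their model a constant number of rounds per agent suffices for the distribution of wealth to settle. For credit networks, Ramseyer, Goel, and Mazières [2020] point out that no useful general bound on the mixing time is available.

This paper shows that convergence is fast for every pattern of trust. We allow any set of currencies, any group of agents accepting each, any borrowing limits, and agents who request and provide service at different rates. If no threshold exceeds $k$, each round reduces the relative entropy to the steady state by a fraction $\Omega(1/(k^4n))$. The constant depends only on the agents' rates. The diameter, the expansion, the number of currencies, and the money supply play no role.

The result follows from a general theorem. The feasible allocations of money are the integer bases of a polymatroid. When $k=1$ they are the bases of a matroid, and rapid mixing is the theorem of Anari, Liu, Oveis Gharan, and Vinzant [2019], sharpened by Cryan, Guo, and Mousa [2021]. We prove the corresponding theorem for all $k$, with optimal dependence on $n$ and polynomial dependence on $k$.

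Section 2 discusses earlier work and Section 3 defines the model. Section 4 states the convergence theorems. Section 5 applies them to equilibria, Section 6 gives lower bounds, and Section 7 describes what remains open. The proofs are in the appendices.

## 2. Related Work

Our model of requests and utilities follows KFH. Their companion paper [Kash et al. 2012] studies the choice of money supply. Johnson, Simchi-Levi, and Sun [2014] and Ashlagi et al. [2024] study systems that give each job to the poorest available agent. Sentenac, Yang, and Yu [2026] study the stability of token systems under compatibility constraints.

For credit networks with symmetric demand, Dandekar et al. [2011] show that the steady state is uniform over the feasible vectors of balances. Goel et al. [2015] express liquidity in terms of random forests. Ramseyer et al. [2020] add borrowing limits, under which the correspondence with forests is lost. Goel and Ramseyer [2020] reduce sampling the state of a continuous credit network to sampling from a zonotope. These results describe the steady state but do not bound the time that trade takes to reach it.

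With one currency, the steady state is a product measure conditioned on its sum. Spectral gaps for such measures are well studied; see Caputo [2004] and Morris [2006]. With several currencies there can be exponentially many constraints, and the product structure disappears.

The closest work is on matroids. Feder and Mihail [1992] proved rapid mixing for balanced matroids. Anari et al. [2019] proved it for all matroids, and Cryan et al. [2021] and Anari et al. [2021] obtained sharp bounds. Through the Lorentzian polynomials of Brändén and Huh [2020], these results also apply to a polymatroid when the point $x$ has weight $1/\prod_i x_i!$. That weighting describes an economy in which every *dollar* is equally likely to be spent. In a scrip system it is the *agents* who have needs, and the factorials are absent. The weightings can differ by a factor exponential in $n$, and removing the factorials is the main difficulty here.

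We use several existing techniques:

- the discrete Bochner method [Boudou et al. 2006];
- stochastic localization [Eldan 2013] and its use for conserving entropy [Chen and Eldan 2022];
- the trickle-down equation for localization [Anari, Koehler, and Vuong 2024];
- the entropy argument of Cryan et al.

Combining an inequality for a matroid with the same inequality for its dual appears in Anari, Oveis Gharan, and Vinzant [2018]. The new step is a covariance bound of this two-sided kind (Lemmas A.1 and A.2) that is just strong enough to be carried back along the localization.

## 3. The Model

Informally, one agent wants a service in each round. Some of the others are able to provide it, and each of these decides whether to volunteer. One of the volunteers whom the requester can pay does the work and receives a dollar. Whom the requester can pay depends on the currencies that people hold and accept.

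Formally, there are $n\ge2$ agents. An *allocation* is a vector $x\in\mathbb Z^n$ of balances, and $e_i$ denotes the $i$th unit vector.

**Definition 3.1.** A nonempty finite set $\mathcal X\subset\mathbb Z^n$ is *M-convex* if, whenever $x,x'\in\mathcal X$ and $x_i>x'_i$, there is a $j$ with $x_j<x'_j$ such that $x-e_i+e_j$ and $x'+e_i-e_j$ are in $\mathcal X$.

These are exactly the sets of integer points of base polytopes of integer submodular functions. All points of such a set have the same coordinate sum, and any two are connected by moves $x\to x-e_i+e_j$ within the set. The class is closed under translation, Minkowski sum, and nonempty intersection with a box [Murota 2003, Chapter 4].

A *scrip system* has an M-convex set $\mathcal X\subset\mathbb Z^n_{\ge0}$ of feasible allocations. Agent $i$ *can pay* $j$ at $x$ if $x-e_i+e_j\in\mathcal X$.

The main example has several currencies, exchanged at par. Each has a fixed supply and may be held only by the agents who accept it. An agent's balance is his total holding. The set $\mathcal X$ is the Minkowski sum of one simplex for each currency, so it is M-convex.

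In this example the definition of payment has its natural meaning. Draw an arc from one agent to another if the first holds a dollar that the second accepts. If there is a path from $i$ to $j$, then passing one dollar along each arc pays $j$. Otherwise, the agents reachable from $i$ hold only currencies that nobody else accepts. Their total balance is then as small as it can be, so $i$ cannot pay $j$.

One currency accepted by everyone gives the state space of KFH. If every currency is accepted by two agents, we get a credit network; we call such a currency a *line* and its supply the *capacity*. Borrowing limits are lower bounds on balances. They preserve M-convexity, and we measure each balance from its limit.

Agent $i$ has a request rate $\rho_i>0$, with $\sum_i\rho_i=n$, and a probability $\beta_i\in(0,1)$ of being able to serve. A round proceeds as follows.

1. Agent $i$ is chosen as the requester with probability $\rho_i/n$.
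2. Each $j\ne i$ is able to serve with probability $\beta_j$, independently.
3. The able agents decide whether to volunteer.
4. If $i$ can pay some volunteer, one such volunteer $j$ is chosen uniformly. He serves $i$, and the allocation becomes $x-e_i+e_j$. Otherwise the request fails.

KFH also allow unequal selection weights in step 4. With unequal weights, the normalizing sum differs between a trade and its reversal, so the product formula for the steady state is not exact for finite $n$. We take the weights to be equal.

Agent $i$ gains $\gamma_i$ when he is served and loses $\alpha_i\in(0,\gamma_i)$ when he works. If $u_i^r$ is his payoff in round $r$, his utility is
$$U_i=(1-\delta_i)\sum_{r\ge0}\Big(1-\frac{1-\delta_i}{n}\Big)^rE[u_i^r],$$
where $\delta_i\in(0,1)$. Strategies may depend on the whole history.

Under the *threshold strategy* $k_i$, agent $i$ volunteers exactly when $x_i<k_i$. Fix thresholds $\vec k$, all at most an integer $k\ge1$, and let
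$$\mathcal X_{\vec k}=\{x\in\mathcal X: x_i\le k_i\text{ for all }i\}.$$
As in KFH, we assume that the initial allocation lies in this set. Play is then a Markov chain on the M-convex set $\mathcal X_{\vec k}$. We write
$$b=\min_i\min(\beta_i,1-\beta_i),\qquad \rho=\min_i\rho_i,\qquad \omega_i=\beta_i/\rho_i,$$
$$\Lambda=\log(k+1)+k\log\frac{\max_i\omega_i}{\min_i\omega_i},\qquad C=\min\Big\{\frac{(k+2)^4}{3},\ 3nk^2\Big\}.$$

## 4. Convergence of the Distribution of Wealth

The steady state has the product form familiar from KFH, restricted to the feasible set.

**Lemma 4.1.** *The chain is reversible with respect to the distribution $\pi(x)\propto\prod_i\omega_i^{x_i}$ on $\mathcal X_{\vec k}$.*

Let $x^r$ be the allocation after $r$ rounds and $\mu_r$ its distribution. Let $H(\mu\|\pi)=\sum_x\mu(x)\log(\mu(x)/\pi(x))$ denote relative entropy. Let $t_{\rm mix}(\varepsilon)$ be the least $r$ for which $\mu_r$ is within $\varepsilon$ of $\pi$ in total variation from every initial allocation.

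**Theorem 4.2.** *For every scrip system, all thresholds, and every initial distribution on $\mathcal X_{\vec k}$,*
$$H(\mu_r\|\pi)\le\Big(1-\frac{b\rho}{Cn}\Big)^rH(\mu_0\|\pi).$$
*Consequently, for $0<\varepsilon<1/2$,*
$$t_{\rm mix}(\varepsilon)\le\Big\lceil\frac{Cn}{b\rho}\log\frac{n\Lambda}{2\varepsilon^2}\Big\rceil .$$

A designer usually cares only about how many agents have each amount of money. Partition the agents into types in any way. Let $d^x(\tau,\ell)$ be the fraction of agents that have type $\tau$ and balance $\ell$ at $x$, and let $d^*$ be the expectation of $d^x$ under $\pi$.

**Corollary 4.3.** *For every initial allocation and all $\tau$, $\ell$, and $r$,*
$$E\big[(d^{x^r}(\tau,\ell)-d^*(\tau,\ell))^2\big]\le 4C\Big(\frac1n+\Lambda e^{-b\rho r/(Cn)}\Big).$$

Thus every large scrip system has an essentially deterministic distribution of wealth, and reaches it in a bounded number of rounds per agent. The behavior that KFH observed in simulations of one currency holds on every network.

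Work on credit networks usually assumes that each request is addressed to one particular agent. The same proof covers that model.

**Corollary 4.4.** *Let $n\ge3$. Suppose that in each round an ordered pair $(i,j)$ of distinct agents is drawn with probability $\lambda_{ij}=\lambda_{ji}\ge\lambda>0$, and $i$ pays $j$ if the result is in $\mathcal X_{\vec k}$. Then each round multiplies the relative entropy to the uniform distribution by at most $1-\lambda/C$. For uniform rates, the mixing time is $O(k^4n^2\log(nk))$.*

These bounds justify estimating liquidity by simulation, with or without borrowing limits.

We now state the general theorem behind them.

**Definition 4.5.** A nonzero, finitely supported function $\pi:\mathbb Z^n\to[0,\infty)$ is *log-M-concave* if, whenever $x,x'$ are in its support and $x_i>x_i'$, there is a $j$ with $x_j<x_j'$ such that
$$\pi(x)\pi(x')\le\pi(x-e_i+e_j)\,\pi(x'+e_i-e_j).$$

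Examples include the distribution of Lemma 4.1 and the uniform distribution on the integer bases of any polymatroid.

For nonnegative weights $w_j$, not necessarily summing to one, and values $f_j\ge0$, let
$${\rm Ent}_w(f)=\sum_jw_jf_j\log(f_j/\bar f),$$
where $\bar f$ is the $w$-weighted average of $f$. The value is zero if all the products $w_jf_j$ vanish. For $f:\mathbb Z^n\to[0,\infty)$, define
$$\mathcal E_\pi(f)=\sum_{y\in\mathbb Z^n}{\rm Ent}_{(\pi(y+e_j))_j}\big((f(y+e_j))_j\big).$$
The term for $y$ measures how much $f$ depends on who holds the last dollar, given that the other dollars are allocated according to $y$.

**Theorem 4.6.** *If $\pi$ is a log-M-concave probability distribution on $\{0,\dots,k\}^n$, then for every $f\ge0$,*
$${\rm Ent}_\pi(f)\le C\,\mathcal E_\pi(f)\le\frac{(k+2)^4}{3}\,\mathcal E_\pi(f).$$

In particular, consider the walk that subtracts one from a uniformly random coordinate, obtaining $y$, and then moves to $y+e_j$ with probability proportional to $\pi(y+e_j)$. By the chain rule, each step multiplies the relative entropy to $\pi$ by at most $1-1/(Cn)$.

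Appendix A contains the proof. Here is the idea. Observing a sample from $\pi$ through Gaussian noise of variance $1/t$ multiplies $\pi$ by $e^{\theta\cdot x-t|x|^2/2}$. We show that the resulting distribution has covariance at most about $1/t$. A bound of $1/(t+a)$ for all $\theta$ would imply a bound of $1/a$ for $\pi$ itself, so a bound of $1/t$ just fails to be useful.

However, there are two such bounds, one obtained by removing a dollar and one by adding a dollar. They weight each level of wealth slightly differently. Since balances lie between $0$ and $k$, they cannot both be tight, and combining them gains a factor $1-\Omega(1/k^2)$. At $t$ of order $1/k^2$, this gives $a$ of order $1/k^4$. The covariance bounds then let us pass to a distribution with enough concavity to supply the missing factorials.

## 5. Existence of Equilibria

In KFH, agents must be patient enough to ignore the rounds before the steady state is reached. With no bound on the mixing time, there is no bound on the patience required. Theorem 4.2 provides one.

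Let $\varphi_i$ be the probability under $\pi$ that a request by $i$ fails, and write $t_{\rm mix}=t_{\rm mix}(1/4)$.

**Theorem 5.1.** *Suppose that all agents use the thresholds $\vec k$. From every initial allocation in $\mathcal X_{\vec k}$, agent $i$ can gain at most*
$$(\gamma_i-\alpha_i)\rho_i\Big(\varphi_i+2(1-\delta_i)\frac{t_{\rm mix}}n\Big)+2(1-\delta_i)\alpha_ik$$
*by changing his strategy. If the initial allocation is drawn from $\pi$, the term containing $t_{\rm mix}$ can be omitted.*

The theorem is useful when failures are rare. The next lemma gives a class of networks in which they are.

**Lemma 5.2.** *Consider a connected credit network with no borrowing limits, in which every line has capacity at least $c$ and the $\omega_i$ are equal. If each threshold is the total capacity of the agent's lines, then*
$$\varphi_i\le\frac1{b(c+1)}+(1-b)^{n-1}.$$

**Corollary 5.3.** *Fix $\varepsilon>0$, a lower bound on $b$, and upper bounds on the $\gamma_i$ and on the degree. There are $c$, $n_0$, and $a>0$ such that the following holds for every network as in Lemma 5.2 that satisfies these bounds, has $n\ge n_0$ agents, and has all capacities equal to $c$. Every $\varphi_i$ is at most $\varepsilon$. If $1-\delta_i\le a/\log n$ for all $i$, the threshold strategies form an $\varepsilon$-Nash equilibrium from every initial allocation. If the initial allocation is drawn from $\pi$, it suffices that $1-\delta_i\le a$.*

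*Proof.* Since the $\omega_i$ are equal, $b\le\rho_i\le1/b$. By Lemma 5.2, we can choose $c$ and $n_0$ so that $\varphi_i$ and $\gamma_i\rho_i\varphi_i$ are at most $\varepsilon/2$. Then $k$ is bounded independently of $n$, so $t_{\rm mix}/n=O(\log n)$ by Theorem 4.2. Now apply Theorem 5.1 with $a$ small enough. ∎

## 6. Lower Bounds

The factor $n\log n$ in Theorem 4.2 is necessary. Suppose that identical agents form $n/2$ disjoint pairs, each sharing one dollar. The chain is then a lazy random walk on a hypercube of dimension $n/2$, which needs $\Omega(n\log n)$ steps to mix [Levin and Peres 2017].

An agent's balance changes by one dollar at a time, so one might expect about $k^2$ rounds per agent to suffice. This is false, even when the agents' rates are almost equal.

**Theorem 6.1.** *There is a constant $a>0$ such that, for infinitely many $k$, some credit network with borrowing limits and thresholds at most $k$ has all $\rho_i=1$, all $\beta_i\in[1/3,1/2]$, $n\le k^2$, and*
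$$t_{\rm mix}(1/4)\ge a\,n\,(k/\log k)^{5/2}.$$

In the example, the balances of many intermediaries rise and fall together. Their total varies much more than it would if they were independent, but it still changes by only one dollar per trade.

## 7. Discussion

The pattern of trust affects the steady state of a scrip system, but it cannot keep the system away from that steady state for long. A designer can therefore use steady-state predictions, and compute them by a short simulation, without checking any expansion property of the network.

The proof also allows $\beta_i$ to be a non-increasing function of $i$'s balance, with values in $[b,1-b]$. This models agents who become less willing to work as they get richer. The factor $\omega_i^{x_i}$ becomes $\prod_{\ell<x_i}(\beta_i(\ell)/\rho_i)$, which is log-concave, so the same contraction of relative entropy holds.

Several questions remain. We have not determined the best exponent of $k$, which lies between $5/2$ and $4$. Our analysis needs reversibility, so it does not cover general asymmetric demand between pairs or unequal selection weights. Finally, our equilibria are approximate, take the price and the lines of credit as given, and require that requests rarely fail. A theory in which agents choose whom to trust would need further ideas.

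## Appendix A. Proof of Theorem 4.6

We use four facts.

**(F1)** Log-M-concavity is preserved by translation and by the reflection $x\mapsto-x$. It is also preserved by multiplication by $\prod_i\phi_i(x_i)$, where each $\phi_i$ is a positive log-concave sequence on the range of $x_i$. This follows from the definition, since $\phi_i(\ell)\phi_i(\ell')\le\phi_i(\ell-1)\phi_i(\ell'+1)$ when $\ell>\ell'$.

**(F2)** If $u$ is log-M-concave on $\mathbb Z^n_{\ge0}$, then the polynomial $\sum_xu(x)\prod_iz_i^{x_i}/x_i!$ is Lorentzian. Hence the Hessian at $\mathbf 1=(1,\dots,1)$ of this polynomial, and of each of its iterated partial derivatives, has at most one positive eigenvalue [Brändén and Huh 2020, Theorems 3.14 and 2.16]. In particular, for every log-M-concave $u$ and every $w\in\mathbb Z^n$, the matrix $(u(w+e_i+e_j))_{i,j}$ has at most one positive eigenvalue. Indeed, after a translation it is either zero or the Hessian of a quadratic derivative.

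**(F3)** If a symmetric matrix $A$ has at most one positive eigenvalue and $\mathbf 1^{\top}A\mathbf 1>0$, then
$$(h^{\top}Ah)(\mathbf 1^{\top}A\mathbf 1)\le(\mathbf 1^{\top}Ah)^2\quad\text{for all }h.$$
Otherwise $A$ would be positive definite on the plane spanned by $\mathbf 1$ and $h$.

**(F4)** We have
$${\rm Ent}_w(f)=\inf_{c>0}\sum_jw_j\big(f_j\log(f_j/c)-f_j+c\big),$$
and each summand is nonnegative. So ${\rm Ent}_w(f)$ is monotone, homogeneous, and concave in $w$. In particular, $\mathcal E_\pi(f)$ is concave in $\pi$.

Fix $\pi$ as in the theorem. For $t\ge0$ and $\theta\in\mathbb R^n$, define the probability distribution
$$\pi_{t,\theta}(x)\propto\pi(x)\,e^{\theta\cdot x-t|x|^2/2}.$$
Let $S(t)$ be the supremum over $\theta$ of the largest eigenvalue of its covariance matrix. Bounding this eigenvalue by the trace gives $S(t)\le nk^2/4$. Throughout, $X$ denotes a sample from the distribution under discussion, and
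$$\eta=\frac4{(k+2)^2}.$$

**Lemma A.1.** *Let $\nu=\pi_{t,\theta}$ with $t>0$. For every $f:\mathbb Z^n\to\mathbb R$ and either choice of sign,*
$${\rm Var}_\nu(f)\le\frac1{1-e^{-t}}\sum_iE_\nu\big[(f(X)-f(X\pm e_i))^2\big].$$

*Proof.* We use only that $\nu(x)=u(x)e^{-t|x|^2/2}$ with $u$ log-M-concave. This form is preserved by reflection, so it suffices to treat the minus sign.

Let $g(y)$ be the average of the values $f(y+e_j)$ with weights $\nu(y+e_j)$, and let $g(y)=0$ if all these weights vanish. On the support of $\nu$, define
$$Lf(x)=\sum_i\big(f(x)-g(x-e_i)\big).$$
If $g'$ is defined from $f'$ in the same way, then
$$\langle f',Lf\rangle_\nu=\sum_y\sum_j\nu(y+e_j)\big(f'(y+e_j)-g'(y)\big)\big(f(y+e_j)-g(y)\big).$$
So $L$ is self-adjoint and positive semidefinite. Its kernel consists of the constants, because the support is connected by single moves. Since the weighted average minimizes the weighted sum of squares,
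$$\langle f,Lf\rangle_\nu=\sum_iE_\nu\big[(f(X)-g(X-e_i))^2\big]\le\sum_iE_\nu\big[(f(X)-f(X-e_i))^2\big].$$
It therefore suffices to prove that, for all $f$,
$$\|Lf\|_\nu^2\ge(1-e^{-t})\langle f,Lf\rangle_\nu,\tag{1}$$
since then every nonzero eigenvalue of $L$ is at least $1-e^{-t}$.

For $w\in\mathbb Z^n$, put
$$A_{ij}=\nu(w+e_i+e_j),\qquad g_i=g(w+e_i),\qquad h_{ij}=f(w+e_i+e_j)-g_i.$$
Substituting $x=w+e_i+e_j$ gives
$$\|Lf\|_\nu^2=\sum_w\sum_{i,j}A_{ij}h_{ij}h_{ji},\qquad \langle f,Lf\rangle_\nu=\sum_w\sum_iA_{ii}h_{ii}^2.$$
We prove (1) separately for each $w$ with $A\ne0$. Let
$$D=\frac12\sum_{i,j}A_{ij}(g_i-g_j)^2,\qquad Q=\sum_{i\ne j}A_{ij}h_{ij}^2+e^{-t}\sum_iA_{ii}h_{ii}^2.$$
Since $h_{ij}-h_{ji}=g_j-g_i$, we have $\sum A_{ij}h_{ij}h_{ji}=\sum A_{ij}h_{ij}^2-D$. So the inequality to be proved is $Q\ge D$.

The symmetry of $A$ gives $\sum A_{ij}h_{ij}(g_j-g_i)=D$. The definition of $g$ gives $\sum_jA_{ij}h_{ij}=0$ for each $i$. Hence, for every constant $c$,
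$$D=\sum_{i,j}A_{ij}h_{ij}(g_j-c).$$
Let $\hat A$ be $A$ with its diagonal multiplied by $e^t$. By the Cauchy–Schwarz inequality,
$$D^2\le Q\sum_{i,j}\hat A_{ij}(g_j-c)^2=Q\Big(D+(g-c\mathbf 1)^{\top}\hat A\,(g-c\mathbf 1)\Big).\tag{2}$$

Now $|w+e_i+e_j|^2$ equals $|w|^2+2w_i+2w_j+2$ when $i\ne j$, and exceeds this expression by $2$ when $i=j$. Thus $\hat A_{ij}=d_id_j\,u(w+e_i+e_j)$ for positive numbers $d_i$. By (F2), $\hat A$ has at most one positive eigenvalue. Choose $c$ so that $\mathbf 1^{\top}\hat A(g-c\mathbf 1)=0$. By (F3), the quadratic form in (2) is then nonpositive. So $D^2\le QD$, and hence $D\le Q$. ∎

For linear $f$, the lemma gives $S(t)\le1/(1-e^{-t})$. Using both signs gives a strict improvement.

**Lemma A.2.** *For all $t>0$, $\ S(t)\le\dfrac{1-\eta}{1-e^{-t}}$.*

*Proof.* Fix $\theta$ and $v\in\mathbb R^n$. Let $p_i$ be the distribution of $X_i$ under $\nu=\pi_{t,\theta}$. Write $v_i\ell=f_i^-(\ell)+f_i^+(\ell)$ for $\ell\in\mathbb Z$, where
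$$f_i^-(\ell+1)-f_i^-(\ell)=\frac{v_i\,p_i(\ell)}{p_i(\ell)+p_i(\ell+1)},\qquad f_i^+(\ell+1)-f_i^+(\ell)=\frac{v_i\,p_i(\ell+1)}{p_i(\ell)+p_i(\ell+1)}.$$
Where the denominator vanishes, split the increment arbitrarily; such $\ell$ contribute nothing below.

Let $f^\pm(x)=\sum_if_i^\pm(x_i)$. Apply Lemma A.1 to $f^-$ with the minus sign and to $f^+$ with the plus sign. This gives
$$\begin{aligned}{\rm Var}_\nu(v\cdot X)&\le2{\rm Var}_\nu(f^-)+2{\rm Var}_\nu(f^+)\\&\le\frac2{1-e^{-t}}\sum_iv_i^2\sum_\ell\frac{p_i(\ell+1)p_i(\ell)^2+p_i(\ell)p_i(\ell+1)^2}{(p_i(\ell)+p_i(\ell+1))^2}\\&\le\frac1{1-e^{-t}}\sum_iv_i^2\sum_{\ell=0}^{k-1}\sqrt{p_i(\ell)p_i(\ell+1)}.\end{aligned}$$
The last step bounds a harmonic mean by a geometric mean.

The adjacency matrix of the path on $k+1$ vertices has largest eigenvalue $2\cos(\pi/(k+2))$, where $\pi$ here is the usual constant. Since $\sqrt{p_i}$ is a unit vector, the inner sum is at most $\cos(\pi/(k+2))$. This is at most $1-\eta$, because $\cos(\pi s)\le1-4s^2$ for $0\le s\le1/2$. ∎

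We next use stochastic localization in its standard form [Eldan 2013; Chen and Eldan 2022]. Starting from any $\nu_{t_0}=\pi_{t_0,\theta}$, there is a process $\nu_t=\pi_{t,\theta_t}$, for $t\ge t_0$, such that
$$d\nu_t(x)=\nu_t(x)\,(x-m_t)\cdot dW_t.\tag{3}$$
Here $m_t$ is the mean of $\nu_t$ and $W$ is a standard Brownian motion. (One may take $\nu_t$ to be the posterior distribution of $X\sim\nu_{t_0}$ after observing a Brownian motion with drift $X$ for time $t-t_0$.) In particular, $\nu_t$ is a bounded martingale.

**Lemma A.3.** *For $0\le t\le\eta$, $\ S(t)\le\dfrac1{t+\eta^2/2}$.*

*Proof.* By Lemma A.2 and the inequality $1-e^{-\eta}\ge\eta(1-\eta/2)$,
$$S(\eta)\le\frac{1-\eta}{\eta(1-\eta/2)}\le\frac1{\eta+\eta^2/2}.$$
Start (3) at time $t$ from any $\theta$, and let $\Sigma_s$ be the covariance matrix of $\nu_s$. Then $dm_s=\Sigma_s\,dW_s$, while the second moments of $\nu_s$ are martingales. Hence
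$$\Sigma_t=E[\Sigma_\eta]+\int_t^\eta E[\Sigma_s^2]\,ds.$$
Taking norms and then the supremum over $\theta$, we get $S(t)\le Y(t)$, where
$$Y(t)=\frac1{\eta+\eta^2/2}+\int_t^\eta S(s)^2\,ds.$$
The function $S$ is bounded and lower semicontinuous, so $Y$ is positive and absolutely continuous. Almost everywhere, $(1/Y)'=S^2/Y^2\le1$. Therefore
$$\frac1{Y(t)}\ge\frac1{Y(\eta)}-(\eta-t)=t+\frac{\eta^2}2.\qquad∎$$

The following lemma is the entropy conservation argument of Chen and Eldan.

**Lemma A.4.** *Start (3) at $\nu_0=\pi$. For every $f>0$ and $T\ge0$,*
$${\rm Ent}_\pi(f)\le\exp\Big(\int_0^TS(t)\,dt\Big)\,E\big[{\rm Ent}_{\nu_T}(f)\big].$$

*Proof.* Let $F_t=E_{\nu_t}f$. Let $v_t$ be the mean of the distribution $f\nu_t/F_t$ minus $m_t$. By (3), $dF_t=F_t\,v_t\cdot dW_t$. Since $E_{\nu_t}[f\log f]$ is a martingale, Itô's formula applied to $F_t\log F_t$ gives
$$\frac d{dt}E\big[{\rm Ent}_{\nu_t}(f)\big]=-\frac12E\big[F_t|v_t|^2\big].$$

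The Hessian of $z\mapsto\log E_{\nu_t}e^{z\cdot(X-m_t)}$ is the covariance matrix of $\pi_{t,\theta_t+z}$. So this function is at most $S(t)|z|^2/2$. By the variational formula for relative entropy,
$$\frac{{\rm Ent}_{\nu_t}(f)}{F_t}\ge z\cdot v_t-\frac{S(t)|z|^2}2\qquad\text{for all }z.$$
Optimizing over $z$ gives $F_t|v_t|^2\le2S(t)\,{\rm Ent}_{\nu_t}(f)$. The lemma follows from Gronwall's inequality. ∎

Once $t$ is about $1/k$, the Gaussian factor is concave enough to absorb factorials, and the argument of Cryan, Guo, and Mousa applies. We give it in the form that we need.

**Lemma A.5.** *Let $T=\log(1+1/k)$ and $\nu=\pi_{T,\theta}$. Then ${\rm Ent}_\nu(f)\le2k\,\mathcal E_\nu(f)$ for all $f>0$.*

*Proof.* The sequence $\phi(\ell)=e^{-T\ell^2/2}(\ell+k-1)!$ is log-concave for $\ell\ge0$, since
$$\frac{\phi(\ell)\phi(\ell+2)}{\phi(\ell+1)^2}=e^{-T}\,\frac{\ell+k+1}{\ell+k}\le1.$$
Translate every coordinate up by $k-1$. All coordinates now lie in $\{k-1,\dots,2k-1\}$, and by (F1) the function $\nu(x)\prod_ix_i!$ is log-M-concave. So (F2) applies to $G(z)=\sum_x\nu(x)\prod_iz_i^{x_i}$. Let $d$ be the degree of $G$. We may assume that $d\ge1$ and $E_\nu f=1$.

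Given an allocation, list the owners $I_1,\dots,I_d$ of its $d$ dollars in uniformly random order. Let $a_m$ be the relative entropy of the distribution of $(I_1,\dots,I_m)$ under $f\nu$ to its distribution under $\nu$. Then $a_0=0$ and $a_d={\rm Ent}_\nu(f)$.

Let $m\le d-2$, and condition on $I_1,\dots,I_m$. Let $A$ and $B$ be the distributions of $(I_{m+1},I_{m+2})$ under $\nu$ and $f\nu$, respectively. Both are symmetric matrices; call their marginals $p$ and $q$. The matrix $A$ is proportional to the Hessian of $\partial_{I_1}\cdots\partial_{I_m}G$ at $\mathbf 1$, so it has at most one positive eigenvalue. With $h_i=q_i/p_i$ on the support of $p$, (F3) gives $h^{\top}Ah\le1$. Hence
$$H(B\|A)-2H(q\|p)=\sum_{i,j}B_{ij}\log\frac{B_{ij}}{A_{ij}h_ih_j}\ge-\log(h^{\top}Ah)\ge0.$$
By the chain rule, $a_{m+2}-a_m\ge2(a_{m+1}-a_m)$. Thus $(a_m)$ is convex, and $a_d\le d(a_d-a_{d-1})$.

Under $\nu$, the probability that the first $d-1$ dollars form the allocation $y$ and that $I_d=j$ is $(y_j+1)\nu(y+e_j)/d$. Whenever it is positive, $y_j+1\le2k$. The chain rule and (F4) now give $d(a_d-a_{d-1})\le2k\,\mathcal E_\nu(f)$. ∎

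*Proof of Theorem 4.6.* By continuity, we may assume that $f>0$. Let $T=\log(1+1/k)$, and note that $T\ge1/(k+1)\ge\eta$. By Lemmas A.4 and A.5, the concavity in (F4), and the identity $E\nu_T=\pi$,
$${\rm Ent}_\pi(f)\le2k\exp\Big(\int_0^TS(t)\,dt\Big)\,\mathcal E_\pi(f).\tag{4}$$
For $0<s\le T$, Lemma A.2 gives
$$\exp\int_s^TS(t)\,dt\le\frac{e^T-1}{e^s-1}\le\frac1{ks}.$$

First take $s=\eta$. By Lemma A.3, $\exp\int_0^\eta S\le1+2/\eta$. Since $\eta\le4/9$, the constant in (4) is at most
$$\frac{2(\eta+2)}{\eta^2}\le\frac{(k+2)^4}3.$$

Now take $s=1/(nk^2)$, which is at most $T$ because $n\ge2$. Since $S\le nk^2/4$, the constant in (4) is also at most $2e^{1/4}nk^2\le3nk^2$. ∎

## Appendix B. Remaining Proofs from Section 4

We split a round into two steps. First the requester $i$ gives up a dollar, leaving $y=x-e_i$. Then the dollar goes to an agent $j$ in
$$R(y)=\{j:y+e_j\in\mathcal X_{\vec k}\}.$$
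Here $j$ is uniform among the able members of $R(y)\setminus\{i\}$, and $j=i$ if there are none. Write $K_y(i,j)$ for this transition kernel on $R(y)$. If $x\sim\pi$, the pair $(y,i)$ has distribution
$$w_y(i)=\pi(y+e_i)\rho_i/n.$$
For fixed $y$, this is proportional to $\omega_i\rho_i=\beta_i$ on $R(y)$.

*Proof of Lemma 4.1.* For distinct $i,j\in R(y)$, let $N_{ij}$ be the number of able agents in $R(y)\setminus\{i,j\}$. Then
$$\beta_iK_y(i,j)=\beta_i\beta_j\,E\big[1/(1+N_{ij})\big],$$
which is symmetric in $i$ and $j$. So $w_y(i)K_y(i,j)=w_y(j)K_y(j,i)$. This is detailed balance between $y+e_i$ and $y+e_j$. ∎

*Proof of Theorem 4.2.* We first show that any two rows of $K_y$ are within $1-b$ in total variation. Take distinct $i,i'\in R(y)$, and condition on the set $V$ of able agents in $R(y)\setminus\{i,i'\}$.

- Suppose that $V\ne\emptyset$. With probability at least $b$, the member of $\{i,i'\}$ who is not the requester is unable to serve. So both rows dominate $b$ times the uniform distribution on $V$.
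- Suppose that $V=\emptyset$. Then row $i$ gives $i'$ probability $\beta_{i'}\ge b$, and row $i'$ gives $i'$ probability $1-\beta_i\ge b$.

A kernel whose rows are pairwise within $1-b$ in total variation multiplies the relative entropy between any two distributions by at most $1-b$ [Cohen et al. 1993].

Write $\mu_r=f\pi$. The relative entropy between the distributions of $(y,i)$ under $\mu_r$ and under $\pi$ is $H(\mu_r\|\pi)$. By the chain rule, it equals the relative entropy between the distributions of $y$ plus
$$J=\sum_y{\rm Ent}_{w_y}\big((f(y+e_i))_i\big).$$
Applying $K_y$ leaves $y$ unchanged, preserves $w_y$, and reduces $J$ to at most $(1-b)J$. The map $(y,j)\mapsto y+e_j$ cannot increase relative entropy. By (F4) and Theorem 4.6,
$$H(\mu_{r+1}\|\pi)\le H(\mu_r\|\pi)-bJ\le H(\mu_r\|\pi)-\frac{b\rho}n\,\mathcal E_\pi(f)\le\Big(1-\frac{b\rho}{Cn}\Big)H(\mu_r\|\pi).$$

There are at most $(k+1)^n$ states, and they all contain the same amount of money, which is at most $nk$. So $H(\mu_0\|\pi)\le\log(1/\min_x\pi(x))\le n\Lambda$. Pinsker's inequality gives the bound on the mixing time. ∎

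*Proof of Corollary 4.3.* Let $F(x)=n(d^x(\tau,\ell)-d^*(\tau,\ell))$. For fixed $y$, the values $F(y+e_j)$ lie in an interval of length 2, so their variance is at most 1 under any weights. Tilting a distribution on these values by $e^{sF}$ therefore produces relative entropy at most $s^2/2$. Each allocation has the form $y+e_j$ for exactly $n$ pairs $(y,j)$, so Theorem 4.6 gives
$${\rm Ent}_\pi(e^{sF})\le\frac{Cns^2}2\,E_\pi e^{sF}.$$

This says that the derivative of $s^{-1}\log E_\pi e^{sF}$ is at most $Cn/2$. Since $E_\pi F=0$, it follows that $E_\pi e^{sF}\le e^{Cns^2/2}$ for all real $s$. Averaging over a centered Gaussian $s$ of variance $1/(2Cn)$ gives $E_\pi e^{F^2/(4Cn)}\le\sqrt2$. By the variational formula for relative entropy,
$$E_{\mu_r}[F^2]\le4Cn\big(H(\mu_r\|\pi)+1\big).$$
Now use $H(\mu_r\|\pi)\le n\Lambda e^{-b\rho r/(Cn)}$ and divide by $n^2$. ∎

*Proof of Corollary 4.4.* For uniform rates, $K_y(i,j)=1/(n-1)$ for all $j\in R(y)\setminus\{i\}$. This kernel is symmetric. Any two of its rows overlap by at least $1/(n-1)$: use a third agent if $|R(y)|\ge3$, and the holding probability if $|R(y)|=2$. The proof of Theorem 4.2 then gives the factor $1-1/(Cn(n-1))$.

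For general rates, a round is a round with uniform rates with probability $\lambda n(n-1)$. Otherwise it is a round with other symmetric rates, which preserves the uniform distribution. The claim follows from the convexity of relative entropy. ∎

## Appendix C. Proofs from Sections 5 and 6

*Proof of Theorem 5.1.* Let $A_r$ indicate that $i$ is served in round $r$, and let $B_r$ indicate that he works. Put $q=1-(1-\delta_i)/n$. Then
$$U_i=(1-\delta_i)\,E\Big[(\gamma_i-\alpha_i)\sum_rq^rA_r+\alpha_i\sum_rq^r(A_r-B_r)\Big].$$
Summation by parts shows that $\sum_rq^r(A_r-B_r)$ is a weighted average of the differences $x_i^0-x_i^{r+1}$.

Under any strategy, these differences are at most $k$, and $E[A_r]\le\rho_i/n$. Hence
$$U_i\le(\gamma_i-\alpha_i)\rho_i+(1-\delta_i)\alpha_ik.$$

Under the threshold strategy, the differences are at least $-k$. Also $E[A_r]\ge(\rho_i/n)(1-\varphi_i-\Delta_r)$, where $\Delta_r$ is the total variation distance from $\mu_r$ to $\pi$. Since $\Delta_r\le2^{-m}$ for $r\ge m\,t_{\rm mix}$, we have $\sum_r\Delta_r\le2t_{\rm mix}$. Hence
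$$U_i\ge(\gamma_i-\alpha_i)\rho_i\Big(1-\varphi_i-2(1-\delta_i)\frac{t_{\rm mix}}n\Big)-(1-\delta_i)\alpha_ik.$$
Subtracting gives the result. If $\mu_0=\pi$, then every $\Delta_r$ is zero. ∎

*Proof of Lemma 5.2.* Here $\pi$ is uniform on $\mathcal X_{\vec k}=\mathcal X$. Suppose that $j$ and $j'$ share a line. Varying the holdings on that line shows that every allocation belongs to a run of at least $c+1$ consecutive feasible allocations in the direction $e_{j'}-e_j$. Agent $j$ is unable to pay $j'$ only at the last point of a maximal run. This has probability at most $1/(c+1)$.

At a fixed allocation, the ability to pay is reachability in a directed graph, so it is transitive. By the union bound, $i$ is unable to pay an agent at distance $m$ with probability at most $m/(c+1)$.

List the other agents in order of distance from $i$. The $m$th is at distance at most $m$, and the able agents are chosen independently of the allocation. With probability at most $(1-b)^{n-1}$, nobody is able. The position of the first able agent, taken to be zero if there is none, has expectation at most $1/b$. The bound follows. ∎

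*Proof of Theorem 6.1.* Let $L$ be large. Take $L$ *hubs* and $L^4$ *clients*, with a line of capacity 1 between each hub and each client. All request rates are 1. Clients have $\beta=1/2$ and threshold $L$, and hub $i\in\{1,\dots,L\}$ has $\beta_i=\frac12e^{-i/L^2}$.

Let $x_i$ be the balance of hub $i$, and let $L-z_c$ be the balance of client $c$. Define
$$z_i^*=|\{c:z_c\ge i\}|,\qquad\sigma_i=\sum_{j\le i}(z_j^*-x_j).$$
Then $\sigma_0=\sigma_L=0$ and $x_i=z_i^*-\sigma_i+\sigma_{i-1}$. So an allocation is determined by $z$ and $\sigma_1,\dots,\sigma_{L-1}$.

An allocation is feasible exactly when some 0/1 matrix has row sums $z$ and column sums $x$. By the Gale–Ryser theorem, feasibility implies that all $\sigma_i\ge0$, and the converse holds when $x_1\ge\dots\ge x_L\ge0$. Moreover,
$$\sum_iix_i=\sum_c\frac{z_c(z_c+1)}2+\sum_{i=1}^{L-1}\sigma_i.\tag{5}$$

Let $P$ be the distribution under which the $z_c\in\{0,\dots,L\}$ and $\sigma_1,\dots,\sigma_{L-1}\in\mathbb Z_{\ge0}$ are independent, with
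$$P(z_c=\ell)\propto e^{-\ell(\ell+1)/(2L^2)},\qquad P(\sigma_i=\ell)\propto e^{-\ell/L^2}.$$
Each value of $z_c$ has probability at least $1/(e(L+1))$.

Let $\xi_i=\lfloor E_Pz_i^*\rfloor$ and $h=\lceil4L^2\log L\rceil$. Use a borrowing limit and a threshold to confine hub $i$ to $|x_i-\xi_i|\le h$, and call the intersection of these events $\mathcal W$. With balances measured from their limits, we may take $k=2h$. Then $n=L^4+L\le k^2$.

The numbers $\xi_i-\xi_{i+1}$ and $\xi_L$ are $\Omega(L^3)$, so on $\mathcal W$ the $x_i$ are decreasing and positive. By (5) and Lemma 4.1, $\pi$ is exactly $P$ conditioned on $\mathcal W$.

Hoeffding's inequality gives
$$P\big(|z_i^*-E_Pz_i^*|>L^2\log L\big)\le2e^{-2\log^2L}.$$
Also $P(\sigma_i>2L^2\log L)\le L^{-2}$. By the union bound, $P(\mathcal W)\to1$.

Let $F=\sum_ix_i=\sum_cz_c$ be the total wealth of the hubs. Under $P$, it is a sum of $L^4$ independent variables, each bounded by $L$ and with variance $\Theta(L^2)$. So it is asymptotically normal with variance $\Theta(L^6)$. Conditioning on $\mathcal W$ does not change the limiting distribution, so ${\rm Var}_\pi(F)=\Omega(L^6)$.

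In one round, $F$ changes by at most 1. It decreases only if a hub makes the request, which has probability $L/n$. In the steady state, increases are as likely as decreases. The Dirichlet form of $F$ is therefore at most $L/n$, and the relaxation time satisfies $t_{\rm rel}=\Omega(nL^5)$.

For a reversible chain, $t_{\rm mix}(1/4)\ge(t_{\rm rel}-1)\log2$ [Levin and Peres 2017, Chapter 12]. Since $L=\Theta((k/\log k)^{1/2})$, the theorem follows. ∎
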